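# Tree-level contributions to $\bar B\to X_s\gamma$ with exact quark masses and resolved photon helicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The four-body transitions $b\to sq\bar q\gamma$ enter present predictions for $\bar B\to X_s\gamma$ in an approximation where the light quark masses survive only inside collinear logarithms. That approximation fails near the kinematic threshold, where it gives negative rates. We evaluate the tree-level contributions with exact dependence on all the masses, separately for each photon helicity, and for an arbitrary dimension-six four-fermion interaction. The rate with a photon energy cut reduces to a two-fold integral of elementary functions, and it is never negative. Its small-mass expansion reproduces the known result, and gives the photon polarization and the first power correction in closed form. For $E_0=1.6\,$GeV and $m_b/m_q=10$, this correction exceeds the previously known tree-level term. For $m_b/m_q=50$ it is negligible, and about a quarter of the photons from the considered transitions are right-handed.

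## I. Introduction

The Standard Model (SM) prediction for the inclusive radiative $B$-meson decay has recently reached an accuracy of 4%. It reads ${\cal B}(\bar B\to X_s\gamma)=(3.54\pm0.14)\times10^{-4}$ for $E_\gamma>E_0=1.6\,$GeV [1]. One of its ingredients is the set of transitions $b\to sq\bar q\gamma$ with $q=u,d,s$. At the leading order (LO) in $\alpha_s$, they are generated by

$$
{\cal L}=\frac{4G_F}{\sqrt2}V_{ts}^*V_{tb}\Big[\sum_{i=1}^2C_i^uP_i^u+\sum_{i=3}^6C_iP_i\Big],\qquad C_i^u=-\frac{V_{us}^*V_{ub}}{V_{ts}^*V_{tb}}\,C_i ,\tag{1.1}
$$

where

$$
\begin{aligned}
P_2^u&=(\bar s_L\gamma_\mu u_L)(\bar u_L\gamma^\mu b_L),\qquad
P_3=(\bar s_L\gamma_\mu b_L)\textstyle\sum_q(\bar q\gamma^\mu q),\\
P_5&=(\bar s_L\gamma_\mu\gamma_\nu\gamma_\rho b_L)\textstyle\sum_q(\bar q\gamma^\mu\gamma^\nu\gamma^\rho q).
\end{aligned}\tag{1.2}
$$

The operators $P_1^u$, $P_4$ and $P_6$ are their respective counterparts with $T^a$ inserted in both currents.

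The LO rate was found by Kamiński, Misiak and Poradziński [2]. The ${\cal O}(\alpha_s)$ corrections were calculated in part by Huber, Poradziński and Virto [3], and completed by Brune, Huber and Moos [4]. All these results are summed over photon helicities, and they neglect powers of $m_q/m_b$. The remaining logarithms are estimated by giving $m_q$ constituent-like values, $10\le m_b/m_q\le50$. The same prescription is used in Ref. [1].

The neglected terms are controlled not by $m_q^2/m_b^2$ but by $9m_q^2/(m_b^2\delta)$, where $\delta=1-2E_0/m_b$. This ratio reaches $0.28$ in the above range. It was noticed already in Ref. [2] that the logarithmic approximation can produce negative rates. For $E_0=1.6\,$GeV, the LO result changes sign at $m_b/m_q\simeq9.5$, right next to the interval in use.

Here we remove this approximation at the LO. We also separate the photon helicities, and extend the result to complex coefficients and to all ten Lorentz structures of a four-fermion vertex. To our knowledge, the photon spectrum has not been given in such generality before.

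Several earlier calculations are related to ours. Photons from current-current decays were studied with constituent masses by Ali and Greub [5], and with fragmentation functions by Asatrian and Greub [6]. A five-fold parametrization of the massive four-body phase space was given in Ref. [7]. Right-handed photons from $b\to sg\gamma$ at ${\cal O}(\alpha_s)$ were pointed out in Ref. [8]. In radiative muon decay, where only one final fermion is massive and charged, both mass effects and photon polarization are known [9,10].

Our method combines two established ideas. One is the observation of Brown, Kowalski and Brodsky [11] that photon emission acts on each external leg as an infinitesimal Poincaré transformation. The other is the use of light-front variables [12], which we define with respect to the photon direction. The propagators are then independent of the transverse momenta, and three phase-space integrations become averages of polynomials over a sphere.

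The results and their numerical consequences are collected in Sec. II. The exact formula is derived in Sec. III and expanded in the light masses in Sec. IV. Sec. V contains our conclusions. Intermediate expressions are listed in App. A, and the general four-fermion interaction is treated in App. B.

## II. Results

We set $m_b=1$, $x=2E_\gamma$ and $z=1-x$. The particles $b,q,\bar q,s$ carry the labels $0,1,2,3$. Their masses are $m_i$, and their physical charges satisfy $Q_0=Q_1+Q_2+Q_3$.

The Wilson coefficients, which may be complex, enter through pairs $c=(c_1,c_8)$ of color-singlet and color-octet couplings:

$$
\begin{aligned}
c_R&=(C_3+4C_5,\;C_4+4C_6),\qquad c_L^d=c_L^s=(C_3+16C_5,\;C_4+16C_6),\\
c_L^u&=c_L^d+\big(\tfrac49C_1^u+\tfrac13C_2^u,\;2C_2^u-\tfrac13C_1^u\big).
\end{aligned}\tag{2.1}
$$

The direct and crossed color sums are

$$
(c,d)=3c_1^*d_1+\tfrac23c_8^*d_8,\qquad
(c,d)_\times=c_1^*d_1+\tfrac43(c_1^*d_8+c_8^*d_1)-\tfrac29c_8^*d_8 .\tag{2.2}
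$$

Let $\Gamma_0=G_F^2\alpha_{\rm em}m_b^5|V_{ts}^*V_{tb}|^2/(32\pi^4)$. For arbitrary $m_{u,d,s}>0$ and $\delta<1$, the LO rate for a photon of helicity $h=\pm$ is

$$
\boxed{\begin{aligned}
\frac{\Delta\Gamma^h}{\Gamma_0}={}&\sum_{q=u,d,s}\Big[(c_R,c_R)\,U_1^{q,h}+(c_L^q,c_L^q)\,U_2^{q,h}+2\,{\rm Re}(c_L^q,c_R)\,V_3^{q,h}\Big]\\
&+(c_L^s,c_L^s)_\times U_2^{s,h}+2\,{\rm Re}(c_L^s,c_R)_\times V_3^{s,h}-(c_R,c_R)_\times V_2^{s,h}.
\end{aligned}}\tag{2.3}
$$

The superscript $q$ specifies the masses and charges, and $h=-$ is the helicity that dominates in $b\to s\gamma$. For $\{j,k,l\}=\{1,2,3\}$, the functions in Eq. (2.3) read

$$
\begin{aligned}
U_j^-&=\int\big[E(kl|0j)+X(kl|0j)\big],&\quad V_j^-&=m_km_l\int G_{j0}(a_j-a_k,\,a_j-a_l),\\
U_j^+&=\int\big[E(kl|0j)+X(0j|kl)\big],&\quad V_j^+&=m_km_l\int G_{0j}(-a_k,\,-a_l).
\end{aligned}\tag{2.4}
$$

Here $\int$ stands for $\int_0^\delta dz\int d^2y$, with $d^2y=dy_1dy_2$ on the simplex $y_i>0$, $y_1+y_2+y_3=1$. With $y_0=m_0=1$, we define

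$$
\begin{gathered}
a_i=\frac{Q_i}{y_i}-Q_0,\qquad W=\sum_{i=1}^3y_ia_i^2,\qquad M^2=\sum_{i=1}^3\frac{m_i^2}{y_i},\qquad
\phi_n=\frac{(z-M^2)^n}{n!}\,\Theta(z-M^2),\\
A_{ij}=\frac{y_i^2m_j^2+y_j^2m_i^2}{y_iy_j},\qquad \alpha_{ij}=\sqrt{y_iy_j}\,(a_j-a_i).
\end{gathered}\tag{2.5}
$$

For a partition $(ij|kl)$ of $\{0,1,2,3\}$, let $g$ be the sum of the two $y$'s in the pair that does not contain $0$. Then

$$
\begin{aligned}
E(ij|kl)&=\frac1x\Big\{2g^2W\phi_4+\big[gW(A_{ij}+A_{kl})+\alpha_{ij}^2A_{kl}+\alpha_{kl}^2A_{ij}\big]\phi_3+WA_{ij}A_{kl}\,\phi_2\Big\},\\
X(ij|kl)&=\alpha_{ij}^2\big[g\,(2\phi_3+x\phi_2)+A_{kl}\,(2\phi_2+x\phi_1)\big],\\
G_{ij}(c,c')&=\frac1x\big[WA_{ij}\phi_2+(gW+\alpha_{ij}^2)\phi_3\big]+y_iy_j\big[(a_i-a_j)(c+c')\phi_2+x\,cc'\phi_1\big].
\end{aligned}\tag{2.6}
$$

The same three kernels describe every other dimension-six four-fermion operator (App. B).

The $z$-integration is elementary. For $M^2<\delta$ and $t=(\delta-M^2)/(1-M^2)$, it amounts to the replacements

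$$
\phi_n\to\phi_{n+1},\qquad x\phi_n\to(1-\delta)\phi_{n+1}+\phi_{n+2},\qquad
\frac{\phi_n}{x}\to-\frac{(1-M^2)^n}{n!}\Big[\ln(1-t)+\sum_{r=1}^n\frac{t^r}{r}\Big],\tag{2.7}
$$

with $z=\delta$ on the right-hand sides. What remains is a two-fold integral of a bounded elementary function.

The rate (2.3) is non-negative and non-decreasing in $\delta$, because its integrand is an average of squares. Each channel opens at $z_0=(m_1+m_2+m_3)^2$, which is the minimum of $M^2$, attained at $\hat y_i=m_i/\sqrt{z_0}$. Nearby, $M^2-z_0\simeq z_0\sum_i(y_i-\hat y_i)^2/\hat y_i$, so that

$$
\int x\phi_1\simeq\frac{\pi(1-z_0)}{6z_0}\sqrt{\hat y_1\hat y_2\hat y_3}\;(\delta-z_0)^3 .\tag{2.8}
$$

The ${\cal O}(\delta^2\ln\delta)$ endpoint behavior of Ref. [2] is thus replaced by ${\cal O}\big((\delta-z_0)^3\big)$.

Closed forms are obtained for small masses. We take $m_{1,2,3}=m$ and $L=\ln(z/m^2)$, and introduce the charge factors

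$$
(n_1,n_2,n_3,n_4)=\big(Q_k^2+Q_l^2,\;(Q_k+Q_l)^2,\;Q_j^2,\;Q_0^2\big).\tag{2.9}
$$

Writing $U_j=U_j^-+U_j^+$ and $V_j=V_j^-+V_j^+$, we find

$$
\begin{aligned}
U_j&=\sum_an_a\int_0^\delta\frac{dz}{x}\,\big(f_a+m^2u_a\big)+{\cal O}(m^4),\\
V_j&=m^2\sum_an_a\int_0^\delta\frac{dz}{x}\,v_a+{\cal O}(m^4),\\
U_j^--U_j^+&=\sum_an_a\int_0^\delta dz\;d_a+{\cal O}(m^2),
\end{aligned}\tag{2.10}
$$

where the remainders may contain powers of $\ln m$. The leading terms are

$$
\begin{aligned}
f_1&=\tfrac{z}{18}(3-2z^2+2z^3)L-\tfrac{z}{216}(66+18z-46z^2+37z^3),& f_2&=-\tfrac z{18}(3-3z+z^2),\\
f_3&=\tfrac{z^2}{6}(3-4z+2z^2)L-\tfrac{z^2}{72}(120-160z+73z^2),& f_4&=-\tfrac{z^2}{72}(9-10z+6z^2).
\end{aligned}\tag{2.11}
$$

They are equivalent to the result of Ref. [2]. The photon polarization follows from

$$
\begin{aligned}
d_1&=\tfrac z{18}(3+3z-z^2)L-\tfrac z{108}(33+42z-7z^2),&\qquad d_2&=-\tfrac z{18}(3+6z-2z^2),\\
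d_3&=-\tfrac{z^2}6(3-z)L+\tfrac{z^2}9(15-4z),& d_4&=\tfrac{z^2}{24}(3-z).
\end{aligned}\tag{2.12}
$$

In Eqs. (2.11) and (2.12), unequal masses are restored by using $L=\ln(z/m_i^2)$ in the term proportional to $Q_i^2$. The first power correction is given by

$$
\begin{aligned}
u_1&=-\tfrac12(3+3z+2z^3)L+\tfrac14(7+19z+3z^2+3z^3),\\
u_2&=L-\tfrac z6(15-6z+z^2),\\
u_3&=-\tfrac z3(3+4z^2)L+\tfrac z{18}(153-144z+101z^2),\\
u_4&=\tfrac z3(3-3z+z^2)L-\tfrac z{18}(9-18z-13z^2),\\[1mm]
v_1&=\tfrac{z^2}6(3+z)L-\tfrac{z^2}{18}(27+7z)-x^2zD,\\
v_2&=\tfrac{z^2}6(3-2z)+x^2z\big(D+\tfrac14L-\tfrac38\big),\\
v_3&=\tfrac{z^2}3(3-z)L-\tfrac{z^2}{18}(45-20z)+\tfrac18x^2z\,(14L-29),\\
v_4&=-\tfrac{z^2}{18}(9-2z)-\tfrac1{24}x^2z\,(18L-43),
\end{aligned}\tag{2.13}
$$

with $D=L^2-4L+6-\pi^2/3$.

For illustration, we adopt the input of Ref. [2]:

$$
C_{1,\dots,7}=(-0.8144,\;1.0611,\;-0.0125,\;-0.1224,\;0.0012,\;0.0026,\;-0.3688)
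$$

and $V_{us}^*V_{ub}/(V_{ts}^*V_{tb})=-0.0079+0.018\,i$. Summing the terms of Eq. (2.3) then amounts to setting $9000\,n_a=(108.73,\,105.29,\,73.06,\,35.67)$ for $U$, and $9000\,n_a=(110.43,\,1.71,\,28.41,\,28.41)$ for $V$.

Let $L_\delta=\ln(\delta/m^2)$, and express the rates in percent of $\Gamma_0C_7^2$. For $\delta=0.316$ ($E_0=1.6\,$GeV), we obtain

$$
\begin{aligned}
\Delta\Gamma^-+\Delta\Gamma^+&\simeq0.1217L_\delta-0.4069+m^2\,(9.78-0.961L_\delta-0.350L_\delta^2),\\
\Delta\Gamma^+&\simeq0.0312L_\delta-0.1033+{\cal O}(m^2).
\end{aligned}\tag{2.14}
$$

For $\delta=0.9$ ($E_0=m_b/20$), the corresponding expressions are

$$
\begin{aligned}
\Delta\Gamma^-+\Delta\Gamma^+&\simeq3.064L_\delta-9.475+m^2\,(117.5-33.07L_\delta-1.439L_\delta^2),\\
\Delta\Gamma^+&\simeq1.374L_\delta-4.181+{\cal O}(m^2).
\end{aligned}\tag{2.15}
$$

| $E_0$ | $m_b/m_q$ | leading power | including $m^2$ | $h=+$, leading power |
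|---|---|---|---|---|
| 1.6 GeV | 50 | 0.41% | 0.40% | 0.10% |
| 1.6 GeV | 10 | 0.014% | 0.036% | 0.004% |
| $m_b/20$ | 50 | 14.2% | 14.1% | 6.4% |
| $m_b/20$ | 10 | 4.3% | 3.7% | 2.0% |

*Table I: Values of Eqs. (2.14) and (2.15). The leading-power column agrees with Ref. [2] up to one unit in the last digit.*

Table I shows that the logarithmic approximation works at the percent level for $m_b/m_q=50$. Right-handed photons then make up 26% of the four-body rate above $1.6\,$GeV.

For $m_b/m_q=10$ and $E_0=1.6\,$GeV, the leading-power terms nearly cancel, and the $m^2$ correction is 1.7 times their sum. The entries in that row are therefore only truncations of the expansion, and Eq. (2.3) should be used when an accurate value is needed. No numerical integration of Eq. (2.3) is reported here.

## III. Calculation with exact dependence on the masses

With non-zero masses and a cut on $E_\gamma$, there are no divergences, so we work in four dimensions. In the $b$-quark rest frame, let the photon momentum $k$ point along the negative third axis. The fermion momenta are represented by the matrices

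$$
\mathsf P_i=p_i^0+\vec p_i\cdot\vec\sigma=\Lambda_i\Lambda_i^\dagger,\qquad
\Lambda_i=\frac1{\sqrt{y_i}}\begin{pmatrix}y_i&0\\ \kappa_i&m_i\end{pmatrix},\tag{3.1}
$$

where $y_i=p_i^0+p_i^3$ and $\kappa_i=p_i^1+ip_i^2$. In particular, $\Lambda_0=1$ and $2p_ik=xy_i$. Momentum conservation reads

$$
\sum_{i=1}^3y_i=1,\qquad\sum_{i=1}^3\kappa_i=0,\qquad\sum_{i=1}^3\frac{|\kappa_i|^2}{y_i}=z-M^2\equiv R .\tag{3.2}
$$

We shall need the matrices

$$
\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad N=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad \Pi=\varepsilon N=-N^T\varepsilon=\begin{pmatrix}1&0\\0&0\end{pmatrix}.\tag{3.3}
$$

As in the massive spinor formalism [13], the two spin states of particle $i$ correspond to the columns $\lambda_i$ of $\Lambda_i$ and $\tilde\lambda_i$ of $\Lambda_i^*\varepsilon^T$. The spin sums are

$$
\sum\lambda_i\lambda_i^\dagger=\mathsf P_i,\qquad\sum\tilde\lambda_i\tilde\lambda_i^\dagger=\mathsf P_i^*,\qquad\sum\lambda_i\tilde\lambda_i^\dagger=m_i\varepsilon .\tag{3.4}
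$$

In the chiral basis, $u=(\varepsilon\tilde\lambda,\lambda)$, $v=(-\varepsilon\tilde\lambda,\lambda)$ and $\bar u=(\tilde\lambda^T,\lambda^T\varepsilon)$. We write $\langle ij\rangle=\lambda_i^T\varepsilon\lambda_j$ and $[ij]=\tilde\lambda_i^T\varepsilon\tilde\lambda_j$.

Let us first find the non-radiative vertex. The triple products of Dirac matrices in $P_{5,6}$ reduce to single ones, with a factor of 16 for left-handed $q$ and 4 for right-handed $q$. Together with the Fierz rearrangement of $P_{1,2}^u$, this gives the couplings (2.1). Using $(\sigma^\mu)_{ab}(\sigma_\mu)_{cd}=2\varepsilon_{ac}\varepsilon_{bd}$, one finds that the vertex equals $\frac{4G_F}{\sqrt2}V_{ts}^*V_{tb}\,2O$ up to a phase, where

$$
\begin{aligned}
O&=c_R\langle32\rangle[01]+c_L^q\langle31\rangle[02]&&(q=u,d),\\
O&=c_R\langle32\rangle[01]+(c_L^s+c_L^{s\prime})\langle31\rangle[02]+c_R'\langle21\rangle[03]&&(q=s).
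\end{aligned}\tag{3.5}
$$

Here $c$ stands for the color tensor $c_1\delta_{30}\delta_{12}+c_8T^a_{30}T^a_{12}$. A prime interchanges the colors of particles 1 and 3.

Now we attach the photon. For $h=-$, we choose $\epsilon^*=-(0,1,-i,0)/\sqrt2$. Then $2\epsilon^*p_i=\sqrt2\,\kappa_i^*$, and

$$
\Sigma\equiv(\gamma\cdot k)(\gamma\cdot\epsilon^*)={\rm diag}\,(0,\;\sqrt2\,xN).\tag{3.6}
$$

By the Dirac equation, emission from an external line makes the exact replacement

$$
\bar u_i\to eQ_i\,\bar u_i\,\frac{2\epsilon^*p_i-\Sigma}{xy_i},\qquad
v_2\to eQ_2\,\frac{2\epsilon^*p_2+\Sigma}{xy_2}\,v_2,\qquad
u_0\to eQ_0\,\frac{\Sigma}{x}\,u_0 .\tag{3.7}
$$

In each case, this is the action of $\sqrt2\,e\,(Q_i/y_i)(\kappa_i^*/x+N_i)$, where $N_i$ maps $\lambda_i$ to $N\lambda_i$ and annihilates $\tilde\lambda_i$.

Eqs. (3.2) and (3.3) imply $\sum_{i=0}^3(\kappa_i^*/x+N_i)\,O=0$. We may therefore subtract $Q_0$ from every $Q_i/y_i$, as in Ref. [11]. The sum of the four diagrams follows from replacing $O$ by $\sqrt2\,e\,\hat O$, with

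$$
\hat O=\Big(\zeta+\sum_ia_iN_i\Big)O,\qquad\zeta=\frac1x\sum_ia_i\kappa_i^* .\tag{3.8}
$$

The operator $\sum_ia_iN_i$ turns $\langle ij\rangle$ into $(a_j-a_i)\lambda_i^T\Pi\lambda_j$, and does not act on square brackets. For $h=+$, the same steps give $\zeta\to\zeta^*$, with the roles of $\lambda$ and $\tilde\lambda$ interchanged.

Next we turn to the phase space. By Eq. (3.2), the vector $(\kappa_i/\sqrt{y_i})$ lies on a sphere of radius $\sqrt R$ in a two-dimensional complex space. Since $d^3p_i/(2p_i^0)=dy_i\,d^2\kappa_i/(2y_i)$, the three-fermion phase space is $R\,d^2y/(128\pi^3)$ times the uniform average over that sphere. The photon contributes $x\,dx/(16\pi^2)$, while the flux and the initial spin average give $1/4$. Apart from the color sums (2.2),

$$
\frac{d\Gamma^h}{dz}=\Gamma_0\int d^2y\;xR\,\Theta(R)\;\overline{\sum_{\rm spins}|\hat O|^2},\tag{3.9}
$$

where the bar denotes the average over the sphere.

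To perform this average, we introduce $\xi_{ij}=(y_i\kappa_j-y_j\kappa_i)/\sqrt{y_iy_j}$. For any partition $(ij|kl)$, Eq. (3.2) and $\sum_iy_ia_i=0$ give

$$
|\xi_{ij}|^2+|\xi_{kl}|^2=gR,\qquad
\zeta=\frac{\alpha_{ij}\xi_{ij}^*+\alpha_{kl}\xi_{kl}^*}{gx},\qquad
\alpha_{ij}^2+\alpha_{kl}^2=gW .\tag{3.10}
$$

Hence $|\xi_{ij}|^2=gR\tau$ and $|\xi_{kl}|^2=gR(1-\tau)$. The variable $\tau\in[0,1]$ and the two phases are independent and uniformly distributed.

The four spin components of $\langle ij\rangle$ are $\xi_{ij}$, $m_j\sqrt{y_i/y_j}$, $-m_i\sqrt{y_j/y_i}$ and $0$. Their squared moduli add up to $s_{ij}\equiv2p_ip_j=|\xi_{ij}|^2+A_{ij}$. Only the first component of $\lambda_i^T\Pi\lambda_j$ is non-zero, and it equals $\sqrt{y_iy_j}$. For $B_{ij}(c)=\zeta\langle ij\rangle-c\,\lambda_i^T\Pi\lambda_j$ with real $c$, it follows that

$$
\sum B_{ij}(c)B_{ij}(c')^*=|\zeta|^2s_{ij}-\sqrt{y_iy_j}\,\big(c\,\zeta^*\xi_{ij}^*+c'\zeta\,\xi_{ij}\big)+y_iy_j\,cc' .\tag{3.11}
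$$

Eq. (3.10) yields the averages

$$
\overline{|\zeta|^2}=\frac{RW}{2x^2},\qquad\overline{|\zeta\xi_{ij}|^2}=\frac{R^2(gW+\alpha_{ij}^2)}{6x^2},\qquad\overline{\zeta\xi_{ij}}=\frac{R\alpha_{ij}}{2x},
$$

and therefore

$$
xR\;\overline{\sum B_{ij}(c)B_{ij}(c')^*}=G_{ij}(c,c').\tag{3.12}
$$

Two kinds of terms occur in the square of Eq. (3.5). The first is the self-interference of $\langle ij\rangle[kl]$, whose radiative amplitude is $B_{ij}(a_i-a_j)[kl]$. After averaging over the phases, its square becomes

$$
s_{kl}\left[\frac{\alpha_{ij}^2|\xi_{ij}|^2+\alpha_{kl}^2|\xi_{kl}|^2}{g^2x^2}\,s_{ij}+\frac{2\alpha_{ij}^2|\xi_{ij}|^2}{gx}+\alpha_{ij}^2\right].\tag{3.13}
$$

This is a cubic polynomial in $\tau$. On integrating over $\tau$ and multiplying by $xR$, the first term gives $E(ij|kl)$, and the other two give $X(ij|kl)$.

The second kind is the interference of $\langle ik\rangle[jl]$ with $\langle il\rangle[jk]$. By Eq. (3.4), the sum over the spin of particle $k$ is

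$$
\sum B_{ik}(a_i-a_k)\,[jk]^*=m_k\,\lambda_i^T\big(\zeta\varepsilon-(a_i-a_k)\Pi\big)\tilde\lambda_j^* .\tag{3.14}
$$

This equals $m_kB_{ij}(a_i-a_k)$, up to a relabeling of the spin states of particle $j$. The sum over the spin of particle $l$ gives the conjugate expression with $k\to l$. By Eq. (3.12), the interference is $m_km_l\,G_{ij}(a_i-a_k,a_i-a_l)$.

Interchanging the two types of brackets gives the results for $h=+$, which completes Eq. (2.4).

The three structures in the second line of Eq. (3.5) have self-interferences $U_1$, $U_2$ and $U_3$. Their mutual interferences, in the order (12), (23), (13), are $V_3$, $V_1$ and $-V_2$. For $q=s$, one has $U_3=U_1$ and $V_1=V_3$, and the identical quarks require a factor of $1/2$. Adding the three flavors gives Eq. (2.3).

## IV. Expansion in the light quark masses

The kernels (2.6) are linear combinations of the $\phi_n$ whose coefficients are Laurent polynomials in the $y_i$. A single family of integrals is thus sufficient. We split $(z-M^2)^n$ by Mellin–Barnes integrals, as is done for sunrise diagrams [14], and apply Dirichlet's formula on the simplex:

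$$
\int d^2y\;\phi_n\prod_{i=1}^3y_i^{p_i-1}
=\int\prod_{i=1}^3\left[\frac{ds_i}{2\pi i}\,\Gamma(s_i)\Gamma(s_i+p_i)\Big(\frac z{m_i^2}\Big)^{s_i}\right]\frac{z^n}{\Gamma(n+1+S)\,\Gamma(P+S)} .\tag{4.1}
$$

Here $S=\sum s_i$, $P=\sum p_i$ and ${\rm Re}\,s_i>\max(0,-p_i)$. By Stirling's formula, the integral converges absolutely for $n\ge1$.

Moving the contours to the left generates the small-mass expansion. The poles of $\Gamma(s)\Gamma(s+p)w^{-s}$ build up the function $b_p(w)=2w^{p/2}K_p(2\sqrt w)$. With $\ell=-\ln w-2\gamma_E$, one has $b_{-p}=w^{-p}b_p$ and

$$
\begin{gathered}
b_0=\ell+w(\ell+2)+\dots,\qquad b_1=1-w(\ell+1)+\dots,\\
b_p=(p-1)!-(p-2)!\,w+\dots\quad(p\ge2).
\end{gathered}\tag{4.2}
$$

To evaluate Eq. (4.1), one expands $\prod_ib_{p_i}(w_i)$ and substitutes

$$
\prod_iw_i^{r_i}\;\to\;\frac{z^n\prod_i(m_i^2/z)^{r_i}}{\Gamma(n+1-r)\,\Gamma(P-r)},\qquad r=\sum_ir_i .\tag{4.3}
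$$

Logarithms are obtained by differentiating with respect to the $r_i$. For equal masses, set $\mu=n-r$ and $\nu=P-r-1$. The rule then reads

$$
w^r\,\{1,\;\ell,\;\ell^2\}\;\to\;\frac{m^{2r}z^\mu}{\mu!\,\nu!}\,\Big\{1,\;\hat L,\;\hat L^2-\frac{\pi^2}3+H^{(2)}_\mu+H^{(2)}_\nu\Big\},\tag{4.4}
$$

where $H_\mu^{(s)}=\sum_{i=1}^\mu i^{-s}$ and $\hat L=L-H^{(1)}_\mu-H^{(1)}_\nu$. Applying it to Eq. (2.6) gives the expressions of App. A, and hence Eqs. (2.11)–(2.13).

We still have to justify integrating the expanded spectrum down to $z=0$. Apart from the explicit powers of $x$, every term of the spectrum has the form $z^KF(m^2/z)$ with $K\ge1$. A factor $y_i^{-2}$ is always accompanied by $m_i^2$, so $F$ grows at most logarithmically at small argument.

For $z>9m^2$, the remainder after the $m^2$ term is therefore bounded by a constant times $m^4z^{K-2}(1+|L|^3)$. Below the threshold, the exact spectrum vanishes, while the truncated one integrates to ${\cal O}(m^4)$. The errors in the first two lines of Eq. (2.10) are thus at most ${\cal O}(m^4\ln^4m)$. The third line follows in the same way.

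Two checks are available. First, at the leading power, the functions $T_{1,2,3}$ of Ref. [2] must equal

$$
T_1=3\sum_q\,(U_1^q+U_2^q),\qquad T_2=3U_2^u,\qquad T_3=U_2^s .\tag{4.5}
$$

They do, including the non-logarithmic terms. For instance, $n_a=\frac19(2,4,1,1)$ gives

$$
x\,\frac{dU_2^s}{dz}=\frac{6z+9z^2-16z^3+10z^4}{162}\,L-\frac{276z+279z^2-554z^3+311z^4}{1944},\tag{4.6}
$$

which coincides with $x\,T_3'(z)$.

Second, for $x\to0$ the spectrum must factorize into the eikonal factor and the non-radiative rate. This tests the $m^2$ terms. Take $Q_j=Q_0=1$ and $Q_k=Q_l=0$, and let $\omega/2$ and $\beta$ be the energy and velocity of particle $j$. Through ${\cal O}(m^2)$, factorization requires

$$
x\frac{dU_j}{dz}\to2\int_{2m}^1\!d\omega\;\omega^2(1-\omega-3m^2)\Big[\ln\frac{1+\beta}{1-\beta}-2\beta\Big]
=\frac L6-\frac{19}{36}+m^2\Big(\frac{22}3-2L\Big).\tag{4.7}
$$

With the charge carried by particle $k$ instead, the same argument gives $\frac L6-\frac{17}{36}+m^2\big(\frac{68}9-\frac83L\big)$. Both values agree with Eqs. (2.11) and (2.13) at $z=1$.

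## V. Conclusions

We have obtained the tree-level $b\to sq\bar q\gamma$ rate for arbitrary quark masses, for each photon helicity, and for any dimension-six four-fermion interaction. It has the correct threshold and is never negative. The formula used so far is the first term of its small-mass expansion, summed over helicities. Since the masses and charges are arbitrary, the same kernels give the photon spectra in decays such as $b\to c\bar cs\gamma$, $b\to c\tau\bar\nu\gamma$ or a contact-induced $\tau\to3\mu\gamma$.

For $E_0=1.6\,$GeV, the first power correction dominates the LO four-body rate at the heavy end of the customary mass range. In absolute terms it is about $0.02\%$ of the two-body rate, far below the present uncertainty of ${\cal B}(\bar B\to X_s\gamma)$.

Two limitations remain. The ${\cal O}(\alpha_s)$ corrections [3,4] are still known only in the logarithmic approximation. Moreover, constituent masses are a model of hadronization. Our result makes that model consistent at the LO, but does not replace a determination of the photon fragmentation functions.

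## Appendix A: Intermediate results

The charge factors (2.9) appear after writing

$$
\alpha_{kl}^2=g\Big(\frac{Q_k^2}{y_k}+\frac{Q_l^2}{y_l}\Big)-n_2,\qquad
\alpha_{0j}^2=n_2+\frac{g}{y_j}\,n_3-g\,n_4,\qquad
W=\sum_{i=1}^3\frac{Q_i^2}{y_i}-n_4 .\tag{A.1}
$$

For equal masses, let $e_a$, $X_a^-$ and $X_a^+$ be the coefficients of $n_a$ in the $y$-integrals of $xE(kl|0j)$, $X(kl|0j)$ and $X(0j|kl)$, respectively. As an example, $e_2$ is the integral of $(A_{kl}-A_{0j})\phi_3$, and Eq. (4.4) gives

$$
\begin{aligned}
e_2&=\int d^2y\,\Big(2m^2\frac{y_k}{y_l}-\frac{m^2}{y_j}-y_j\Big)\phi_3\\
&\simeq\frac{m^2z^3}6\Big(L-\frac{10}3\Big)-\frac{m^2z^3}6\Big(L-\frac{17}6\Big)-\frac{z^3}{36}+\frac{m^2z^2}4(2L-3).
\end{aligned}\tag{A.2}
$$

Through ${\cal O}(m^2)$, the complete list of non-zero coefficients is

$$
\begin{aligned}
e_1&=z^3\big[\tfrac{2+z}{36}L-\tfrac{52+23z}{432}\big]-m^2z^2\big[\tfrac{3+z}2L-\tfrac{13+3z}4\big],\\
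e_2&=-\tfrac{z^3}{36}+m^2z^2\big[\tfrac12L-\tfrac{9+z}{12}\big],\\
e_3&=\tfrac{z^4}{12}\big(L-\tfrac{41}{12}\big)+\tfrac{z^3}{18}-m^2z^2\big[\tfrac{3+4z}6L-\tfrac{55}{18}z\big],\\
e_4&=-\tfrac{z^3}{144}(2+3z)+m^2z^2\big[\tfrac z6L+\tfrac{9+2z}{18}\big],\\[1mm]
X_1^-&=d_1-m^2\big[\tfrac32(1+2z)L-\tfrac14(7+26z+3z^2)\big],\\
X_2^-&=-\tfrac z{18}(3+3z-z^2)+m^2\big[(1+2z)L-2z-\tfrac12z^2\big],\\[1mm]
X_2^+&=\tfrac{z^2}{18}(3-z)-m^2z\big[L+\tfrac{1-z}2\big],\\
X_3^+&=-d_3-m^2z\big[L-\tfrac{17+z}2\big],\\
X_4^+&=-d_4+m^2z\big[L-\tfrac{1+z}2\big].
\end{aligned}\tag{A.3}
$$

These expressions determine $U_j^-$ and $U_j^+$ separately. In their sum, $f_a+m^2u_a=2e_a+x(X_a^-+X_a^+)$.

The helicity-summed integrand of $V_j/m^2$ is $2I_1/x+2I_2+xI_3$, where

$$
\begin{aligned}
I_1&=WA_{0j}\phi_2+(gW+\alpha_{0j}^2)\phi_3,\qquad I_2=\alpha_{0j}^2\phi_2,\\
I_3&=\Big[\frac{Q_j^2}{y_j}-(Q_j+Q_0y_j)\Big(\frac{Q_k}{y_k}+\frac{Q_l}{y_l}\Big)+2Q_kQ_l\frac{y_j}{y_ky_l}+Q_0^2y_j\Big]\phi_1 .
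\end{aligned}\tag{A.4}
$$

At the leading power, their $y$-integrals are

$$
\begin{aligned}
I_1&\to n_1z^2\big[\tfrac{3+z}{12}L-\tfrac{27+7z}{36}\big]+n_2\tfrac{z^3}{12}+n_3\big[\tfrac{z^2}4+\tfrac{z^3}{18}(6L-17)\big]-n_4\tfrac{z^2}{36}(3+4z),\\
I_2&\to\tfrac12z^2\big[\tfrac12n_2+(L-3)\,n_3-\tfrac13n_4\big],\\
I_3&\to z\big[(n_2-n_1)D+\tfrac{2L-3}8\,n_2+\tfrac{14L-29}8\,n_3-\tfrac{18L-43}{24}\,n_4\big].
\end{aligned}\tag{A.5}
$$

This gives the functions $v_a$. The only non-elementary $z$-integral in Eq. (2.10) is

$$
\int_0^\delta\frac{z^nL\,dz}{1-z}=\sum_{r>n}\frac{\delta^r}{r}\Big(L_\delta-\frac1r\Big),\tag{A.6}
$$

which equals $-L_\delta\ln(1-\delta)-{\rm Li}_2(\delta)$ minus the terms with $1\le r\le n$.

## Appendix B: Arbitrary four-fermion operators

By Lorentz invariance, a four-fermion vertex without derivatives has the form $O=\sum_ac_aO_a$, with ten independent structures:

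- six of the type $\langle ij\rangle[kl]$;
- two among $S_1=\langle01\rangle\langle23\rangle$, $S_2=\langle02\rangle\langle31\rangle$ and $S_3=\langle03\rangle\langle12\rangle$, which obey $S_1+S_2+S_3=0$;
- two among their square-bracket counterparts $\tilde S_a$.

Eqs. (3.8) and (3.9) hold for all of them. Consequently,

$$
\Gamma^h=\Gamma_0\sum_{a,b}(c_b,c_a)\int K^h(O_a,O_b),\qquad
K^h(O_a,O_b)=xR\,\Theta(R)\;\overline{\sum\hat O_a\hat O_b^*}.\tag{B.1}
$$

For identical fermions, $O$ is antisymmetrized and a factor of $1/2$ is included.

The matrix $K^h$ is real and symmetric. Indeed, the $\hat O_a$ are polynomials in $\kappa_i$ and $\kappa_i^*$ with real coefficients, and the measure is invariant under conjugation. Moreover, conjugation combined with a relabeling of spins maps $\lambda\to\tilde\lambda$, $\tilde\lambda\to-\lambda$ and $\zeta\to\zeta^*$. Thus $K^+$ follows from $K^-$ by interchanging the two types of brackets.

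Two structures differ in the chiralities of zero, two or four fermions. We give $K^-$ for these cases in turn.

*Equal chiralities.* Eq. (3.13) gives

$$
\begin{aligned}
K^-\big([ij][kl],\;[ij][kl]\big)&=E(ij|kl),\\
K^-\big(\langle ij\rangle[kl],\;\langle ij\rangle[kl]\big)&=E(ij|kl)+X(ij|kl),\\
K^-\big(\langle ij\rangle\langle kl\rangle,\;\langle ij\rangle\langle kl\rangle\big)&=E(ij|kl)+X(ij|kl)+X(kl|ij).
\end{aligned}\tag{B.2}
$$

In the last line, the additional term $2\alpha_{ij}\alpha_{kl}\,{\rm Re}(\xi_{ij}\xi_{kl}^*)$ averages to zero. The off-diagonal entries follow from $2K(S_1,S_2)=K(S_3,S_3)-K(S_1,S_1)-K(S_2,S_2)$, and likewise for $\tilde S_a$.

*Two different chiralities.* When particles $k$ and $l$ are flipped,

$$
\begin{aligned}
K^-\big(\langle ik\rangle[jl],\;\langle il\rangle[jk]\big)&=m_km_l\,G_{ij}(a_i-a_k,\;a_i-a_l),\\
K^-\big(\langle ij\rangle[kl],\;\langle ik\rangle\langle jl\rangle\big)&=m_km_l\,G_{ij}(a_i-a_j,\;a_i-a_j-a_k+a_l),\\
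K^-\big([ij]\langle kl\rangle,\;[ik][jl]\big)&=m_km_l\,G_{ij}(0,\;a_k-a_l).
\end{aligned}\tag{B.3}
$$

The first line was derived in Sec. III. In the second, the spin sums over $k$ and $l$ join the two brackets of $\langle ik\rangle\langle jl\rangle$ by $m_km_l\,\varepsilon$. To first order in a parameter $\eta$ that marks the insertion of $\sum_ia_iN_i$,

$$
\big(\varepsilon+\eta(a_k-a_i)\Pi\big)\,\varepsilon\,\big(\varepsilon+\eta(a_l-a_j)\Pi\big)^T=\varepsilon-\eta\,(a_i-a_j-a_k+a_l)\,\Pi ,\tag{B.4}
$$

so Eq. (3.12) applies. In the third line, the same spin sums leave

$$
m_km_l\;\zeta^*[ij]\;\tilde\lambda_i^\dagger\big(\zeta\varepsilon-(a_k-a_l)\Pi\big)\tilde\lambda_j^* .
$$

After summing over the remaining spins, this equals $m_km_l\sum B_{ij}(a_k-a_l)B_{ij}(0)^*$, and Eq. (3.12) applies again.

*Four different chiralities.* All the spin sums now produce $\varepsilon$ matrices. Each resulting trace contains at most one $\Pi$. A trace with one $\Pi$ has an odd number of $\varepsilon$'s, and vanishes. Only the $|\zeta|^2$ term survives:

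$$
K^\pm(O_a,O_b)=\sigma_{ab}\;m_1m_2m_3\,\frac{W\phi_2}{x}.\tag{B.5}
$$

Here $\sigma_{ab}=4$ when $O_b$ is obtained from $O_a$ by interchanging the bracket types. The relation $\sum_aS_a=0$ then fixes $\sigma_{ab}=-2$ for the pairs $(S_a,\tilde S_b)$ with $a\ne b$. Eqs. (B.2), (B.3) and (B.5) determine the full $10\times10$ matrix for both helicities.
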